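# Hadamard products and Hadamard functions of inverse M-matrices beyond powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entrywise powers of exponent at least 1 preserve inverse M-matrices. We extend this theorem to products of powers of different matrices, whose inverses may differ arbitrarily in one row. We also prove that every nonnegative function with $f',f''>0$ and $f'/f''$ concave preserves bi-potentials. This condition is necessary and sufficient for the one-parameter families that generalize the powers. Finally, we disprove the conjecture of Dellacherie, Martínez and San Martín that Laplace transforms of positive measures preserve potentials.

## 1. Introduction

Inequalities between vectors or matrices are entrywise. A *Z-matrix* has nonpositive off-diagonal entries. An *M-matrix* is a nonsingular Z-matrix with nonnegative inverse. The inverse $U$ of an M-matrix $M$ is a *potential* if $M\mathbf 1\ge0$, and a *bi-potential* if also $\mathbf 1^TM\ge0$. Potentials are the Green matrices of transient Markov chains.

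We write $A\circ B$, $A^{\circ\alpha}$ and $f[A]$ for entrywise products, powers and functions. A *preserver* is a function $f:[0,\infty)\to[0,\infty)$ such that $f[U]$ is a bi-potential for every bi-potential $U$ of every order.

### Previous results

Neumann [11] conjectured that $U\circ U$ is an inverse M-matrix whenever $U$ is. Chen [3] proved this for all positive integer powers. Dellacherie, Martínez and San Martín [5] and Chen [4] proved it for all real exponents $\alpha\ge1$. In [5] it is also shown that these powers preserve potentials, bi-potentials and potentials of discrete-time chains. The Hadamard product of two different inverse M-matrices need not be an inverse M-matrix. Positive results for structured classes are in [11, 12].

Other functions are studied in [6] and [7, Chapter 6]. I follow the account of that work in [8, §1]. Besides the powers, the functions $e^{ax}$, $e^x-1$ and $x+x^2$ are known to be preservers, and the general problem is described there as open. The same account records the following conjecture of the authors of [7].

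> **Conjecture.** Every function $f(x)=\int_0^\infty e^{\zeta x}\,d\mu(\zeta)$, with $\mu$ a positive measure, preserves potential matrices.

It is also suggested in [8] that absolutely monotone functions do so. Xie [13] recently classified entrywise preservers of positivity properties on one-dimensional Green matrices, which is a different problem.

### New results

**Theorem A.** Let $M_1,\dots,M_m$ be M-matrices of order $n$ that differ only in one common row. More generally, assume
$$M_s-M_1=w\,a_s^T\qquad(s=1,\dots,m),$$
where $w\ge0$ and the $a_s\in\mathbb R^n$ are arbitrary. Let $\alpha_1,\dots,\alpha_m\ge1$ and
$$F=(M_1^{-1})^{\circ\alpha_1}\circ\cdots\circ(M_m^{-1})^{\circ\alpha_m}.$$

1. $F$ is an inverse M-matrix.
2. If every $M_s^{-1}$ is a potential, so is $F$.
3. If every $M_s=I-P_s$ with $P_s$ substochastic, then $F^{-1}=I-P$ with $P$ substochastic.

The case $m=1$ gives the power theorems of [5]. The hypothesis cannot be relaxed to two rows, nor to a vector $w$ of mixed sign (Example 6).

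**Theorem B.** Let $0<\rho\le\infty$. Let $f:[0,\rho)\to[0,\infty)$ be continuous, and $C^2$ on $(0,\rho)$ with $f',f''>0$. If $f'/f''$ is concave, then $f[U]$ is a bi-potential for every bi-potential $U$ with entries in $[0,\rho)$.

For each of the nonlinear preservers listed above, $f'/f''$ is affine. Theorem B adds, for example, $\cosh x$ and all real-rooted polynomials of degree at least 2 with nonnegative coefficients. It also gives preservers that are not limits of compositions of the listed ones (Section 6).

**Theorem C.** The Conjecture is false. There is a symmetric potential $U$ of order 6 such that, for
$$f_t(x)=2^{t^2x}+t^3\,2^x$$
and all sufficiently small $t>0$, the matrix $f_t[U]$ is nonsingular and its inverse has a positive off-diagonal entry.

The absolutely monotone functions $x+x^3$ and $\sinh x$ are not preservers either.

The last theorem shows in what sense Theorem B is sharp. Let $\Phi$ be the class of functions $v$ on $(0,\infty)$ that are either affine, or $C^2$ with $v''>0$ and $1/v''$ concave.

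**Theorem D.**

(a) Let $g:(0,\infty)\to(0,\infty)$ be continuous and integrable near $0$, and put $f_t(x)=\int_0^x g(y)^t\,dy$. The following are equivalent.

- (i) For every $t>0$, $f_t$ is finite and is a preserver.
- (ii) Along some sequence $t\downarrow0$, $f_t$ maps all symmetric potentials of order 6 to inverse M-matrices.
- (iii) Either $g$ is constant, or $g$ is $C^1$ with $g'>0$ and $g/g'$ concave.

(b) Let $v$ be continuous on $[0,\infty)$ with $v(0)=0$. There are preservers $f_t$ with $f_t(x)=x+tv(x)+o(t)$ for each $x>0$ as $t\downarrow0$ if and only if $v\in\Phi$.

(c) If a preserver $f$ is $C^2$ on $(0,\infty)$ with $f',f''>0$, then $f'(x)/(xf''(x))$ is nonincreasing.

The powers correspond to the single choice $g(x)=x$ in (a).

Concavity of $f'/f''$ is the condition of Hardy, Littlewood and Pólya [9, §3.16] for a quasi-arithmetic mean to be convex. The class $\Phi$ appears in Burbea–Rao [2] and Latała–Oleszkiewicz [10]. The facts needed about both are proved below.

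We use the following standard facts [1, Chapter 6].

- A Z-matrix $M$ is an M-matrix if and only if $My>0$ for some $y\ge0$.
- Transposes and principal submatrices of M-matrices are M-matrices.
- M-matrices and their inverses have positive principal minors.
- An irreducible M-matrix has a positive inverse.

The case $n=1$ is always trivial, so we assume $n\ge2$.

## 2. A criterion with a different function in each column

Theorems A and B both follow from Proposition 3 below. The first lemma adapts the proof of [5, Theorem 2.1].

**Lemma 1.** Let $U=M^{-1}$ be a potential with entries in $[0,\rho)$. Let $f_1,\dots,f_n:[0,\rho)\to[0,\infty)$ be strictly increasing and convex, and put $F_{ij}=f_j(U_{ij})$. Then $F$ is nonsingular and $F^{-1}\mathbf 1\ge0$.

*Proof.* Put $c_j=f_j(0)$ and $G=F-\mathbf 1c^T$. For $i\ne j$,
$$U_{ij}=\sum_{k\ne i}\frac{-M_{ik}}{M_{ii}}\,U_{kj},$$
and the weights are nonnegative with sum at most 1. Jensen's inequality for $f_j-c_j$, which vanishes at $0$, gives $(MG)_{ij}\le0$. Also $(\mathbf 1^TU)MG=\mathbf 1^TG>0$, so $MG$ is an M-matrix.

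Hence $G$ is nonsingular and $\gamma=G^{-1}\mathbf 1=(MG)^{-1}M\mathbf 1\ge0$. Finally, $F=G(I+\gamma c^T)$ is nonsingular and $F^{-1}\mathbf 1=\gamma/(1+c^T\gamma)\ge0$. ∎

**Lemma 2.** Let $f_0,\dots,f_m$ be $C^2$ on $(0,\rho)$ with $f_k',f_k''>0$, and put $r_k=f_k'/f_k''$. Let $p_1,\dots,p_m\ge0$. Suppose that for all $x_1,\dots,x_m\in(0,\rho)$,
$$\sum_kp_kx_k\in(0,\rho)\qquad\text{and}\qquad r_0\Big(\sum_k p_kx_k\Big)\ge\sum_kp_kr_k(x_k).$$
Let $u_k,b_k\in(0,\rho)$ for $1\le k\le m$, and put $u_0=\sum p_ku_k$ and $b_0=\sum p_kb_k$. Then
$$\frac{f_0(u_0)-f_0(b_0)}{f_0'(b_0)}\le\sum_{k=1}^mp_k\,\frac{f_k(u_k)-f_k(b_k)}{f_k'(b_k)}.\tag{1}$$

*Proof.* Put $d_k(x)=(f_k(x)-f_k(b_k))/f_k'(b_k)$ and $\varphi_k=\log d_k'$. Then $\varphi_k(b_k)=0$ and $\varphi_k'=1/r_k$.

For $k\ge1$ let $J_k$ be the closed segment with endpoints $b_k$ and $u_k$. For $t\in\mathbb R$, let $x_k(t)$ minimize $d_k(x)-e^tx$ over $J_k$. Thus $x_k(t)=\varphi_k^{-1}(t)$ for $t\in\varphi_k(J_k)$, and $x_k$ is constant on either side of that interval. So $x_k$ is continuous and piecewise $C^1$, with $x_k(0)=b_k$. Except at finitely many $t$, either $\dot x_k=0$, or $\dot x_k=r_k(x_k)$ and $d_k'(x_k)=e^t$.

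Put $\xi=\sum p_kx_k$ and $Y=\sum p_kd_k(x_k)$. Then
$$0\le\dot\xi\le r_0(\xi),\qquad \dot Y=e^t\dot\xi .$$
The function $\varphi_0(\xi(t))$ vanishes at $t=0$ and has derivative at most 1. Hence $d_0'(\xi(t))\le e^t$ for $t\ge0$, and $d_0'(\xi(t))\ge e^t$ for $t\le0$. Now $Y-d_0(\xi)$ vanishes at $t=0$, and
$$\frac{d}{dt}\big(Y-d_0(\xi)\big)=\big(e^t-d_0'(\xi)\big)\dot\xi .$$
It follows that $Y(t)\ge d_0(\xi(t))$ for all $t$.

We have $\xi(t)\le u_0$ for large negative $t$ and $\xi(t)\ge u_0$ for large positive $t$. Choose $t$ with $\xi(t)=u_0$. By the minimality of $x_k(t)$,
$$\sum_kp_kd_k(u_k)\ge Y(t)+e^t\big(u_0-\xi(t)\big)=Y(t)\ge d_0(u_0).\qquad∎$$

**Proposition 3.** Let $M$ be an M-matrix with $M\mathbf 1>0$, and suppose $U=M^{-1}$ has all its entries in $(0,\rho)$. Let $f_1,\dots,f_n:[0,\rho)\to[0,\infty)$ be continuous, and $C^2$ on $(0,\rho)$ with $f_j',f_j''>0$. Put
$$r_j=f_j'/f_j'',\qquad q_j=f_j/f_j',\qquad p_{kj}=-M_{kj}/M_{jj}\quad(k\ne j).$$
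Suppose that for every $j$ and all $x_k\in(0,\rho)$, $k\ne j$, the point $x=\sum_{k\ne j}p_{kj}x_k$ lies in $(0,\rho)$ and
$$r_j(x)\ge\sum_{k\ne j}p_{kj}r_k(x_k),\tag{R}$$
$$q_j(x)\ge\sum_{k\ne j}p_{kj}q_k(x_k).\tag{Q}$$
Then $F=(f_j(U_{ij}))$ is a potential. If all $f_j(0)=0$, then (Q) follows from (R).

*Proof.* For the last assertion, take $b_k=x_k$ in (1) and let all $u_k\downarrow0$.

By Lemma 1, $F$ is nonsingular and $\mu=F^{-1}\mathbf 1\ge0$. Fix an index $\ell$ and let $A$ be the set of the other indices. We must show that $\eta^T=e_\ell^TF^{-1}$ satisfies $\eta_A\le0$.

Put $b_j=U_{\ell j}$, $\sigma_j=q_j(b_j)$ and $\Delta=\operatorname{diag}(f_j'(b_j))$. Define
$$D=F\Delta^{-1}-\mathbf 1\sigma^T,\qquad\text{that is,}\qquad D_{ij}=\frac{f_j(U_{ij})-f_j(b_j)}{f_j'(b_j)}.$$
Row $\ell$ of $D$ is zero. Let $N=(DM)_{AA}$.

*Step 1: $N$ is a Z-matrix.* Let $j\in A$ and $i\ne j$. From $UM=I$ we get
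$$U_{ij}=\sum_{k\ne j}p_{kj}U_{ik},\qquad b_j=\sum_{k\ne j}p_{kj}b_k.$$
Lemma 2 gives $D_{ij}\le\sum_{k\ne j}p_{kj}D_{ik}$, which says $(DM)_{ij}\le0$. In the same way, (Q) gives
$$(\sigma^TM)_j\ge0\qquad(j\in A).\tag{2}$$

*Step 2: $N$ is an M-matrix.* The vector $z=\Delta\mu$ is nonnegative and nonzero, and
$$Dz=F\mu-(F\mu)_\ell\,\mathbf 1=0.$$
Put $c=(Uz)_\ell/U_{\ell\ell}>0$ and $y=U(z-ce_\ell)$. Then $y_\ell=0$ and $M_{AA}y_A=z_A$, so $y_A\ge0$. Moreover
$$Ny_A=(DMy)_A=-c\,(De_\ell)_A.$$

Since $M\mathbf 1>0$, each $U_{i\ell}$ with $i\ne\ell$ is a nonnegative combination, of total weight less than 1, of the other entries of column $\ell$. So this column attains its maximum only at $i=\ell$. Therefore $D_{i\ell}<0$ for $i\in A$. Thus $Ny_A>0$, and $N$ is an M-matrix.

*Step 3: conclusion.* We have $\eta^TD=e_\ell^T\Delta^{-1}-\mu_\ell\sigma^T$. Multiply by $M$ on the right and recall that row $\ell$ of $D$ is zero. By (2),
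$$(\eta_A^TN)_j=\frac{M_{\ell j}}{\Delta_{\ell\ell}}-\mu_\ell(\sigma^TM)_j\le0\qquad(j\in A).$$
Since $N^{-1}\ge0$, we obtain $\eta_A\le0$. ∎

## 3. Proof of Theorem B

Put $g=f-f(0)$ and $r=f'/f''$. For $\varepsilon>0$ let
$$M_\varepsilon=U^{-1}+\varepsilon\big((n+1)I-\mathbf 1\mathbf 1^T\big).$$
This matrix has negative off-diagonal entries and positive row and column sums. Its inverse $U_\varepsilon$ is positive and tends to $U$, so it has entries in $(0,\rho)$ for small $\varepsilon$.

Apply Proposition 3 to $M_\varepsilon$ with every $f_j=g$. Since the column sums are positive, $0<\sum_{k\ne j}p_{kj}<1$. A positive concave function on $(0,\rho)$ satisfies $r(\theta x)\ge\theta r(x)$ for $0<\theta\le1$. Together with concavity, this gives (R). Condition (Q) follows because $g(0)=0$. So $g[U_\varepsilon]^{-1}$ is a Z-matrix.

By Lemma 1, $G=g[U]$ is nonsingular. Letting $\varepsilon\downarrow0$ shows that $G^{-1}$ is a Z-matrix. Lemma 1 for $U$ and $U^T$ gives $\mu=G^{-1}\mathbf 1\ge0$ and $\nu^T=\mathbf 1^TG^{-1}\ge0$. Hence
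$$f[U]^{-1}=G^{-1}-\frac{f(0)}{1+f(0)\,\mathbf 1^T\mu}\,\mu\nu^T$$
is a Z-matrix. Its row and column sums are nonnegative, again by Lemma 1. ∎

## 4. Proof of Theorem A

We use an elementary fact.

**(H)** If $\psi$ is positive, convex and homogeneous of degree $-1$ on $(0,\infty)^m$, then $1/\psi$ is homogeneous of degree 1 and superadditive. In particular it is concave and nondecreasing.

To see this, put $a=1/\psi(y)$ and $a'=1/\psi(y')$. Then $\psi=1$ at $y/a$ and at $y'/a'$. So $\psi\le1$ at their convex combination $(y+y')/(a+a')$, which says $1/\psi(y+y')\ge a+a'$.

**Lemma 4.** Let $\alpha_1,\dots,\alpha_m\ge1$ with $\sum\alpha_s>1$. Define $Q$ and $R$ on $(0,\infty)^m$ by
$$\frac1{Q(y)}=\sum_s\frac{\alpha_s}{y_s},\qquad \frac1{R(y)}=\sum_s\frac{\alpha_s}{y_s}-\frac{\sum_s\alpha_s/y_s^2}{\sum_s\alpha_s/y_s}.$$
Both functions are positive, homogeneous of degree 1, superadditive and nondecreasing.

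*Proof.* For $Q$, and for $R$ when $m=1$, this is immediate from (H).

Let $m\ge2$, $Y=\operatorname{diag}(y)$ and $\omega=(\sqrt{\alpha_s})_s$. Let the columns of $B$ be an orthonormal basis of $\omega^\perp$. Then
$$B(B^TYB)^{-1}B^T=Y^{-1}-\frac{Y^{-1}\omega\omega^TY^{-1}}{\omega^TY^{-1}\omega}.$$
Indeed, both sides annihilate $\omega$ and send $YB\xi$ to $B\xi$, and these vectors span $\mathbb R^m$. Taking traces gives
$$\frac1{R(y)}=\sum_s\frac{\alpha_s-1}{y_s}+\operatorname{tr}\big((B^TYB)^{-1}\big).$$
The map $X\mapsto\operatorname{tr}X^{-1}$ is convex on positive definite matrices, because $\xi^TX^{-1}\xi=\max_\eta(2\xi^T\eta-\eta^TX\eta)$. So $1/R$ is positive and convex, and (H) applies. ∎

**Lemma 5.** Let $F$ be a limit of inverse M-matrices $F_k$. If all principal minors of $F$ of orders 1 and 2 are positive, then $F$ is an inverse M-matrix.

*Proof.* It suffices to show that $F$ is nonsingular. Suppose it is not. Then $\|F_k^{-1}\|\to\infty$, and a subsequence of $F_k^{-1}/\|F_k^{-1}\|$ converges to a Z-matrix $Z\ne0$ with nonnegative diagonal and $ZF=FZ=0$.

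If $Z_{ii}=0$, then $0=(ZF)_{ij}\le Z_{ij}F_{jj}\le0$ for all $j$. So row $i$ of $Z$ vanishes, and likewise column $i$. Thus $Z$ is supported on $S\times S$, where $S=\{i:Z_{ii}>0\}\ne\emptyset$.

Choose a minimal nonempty $C\subseteq S$ such that $Z_{ij}=0$ for $i\in C$, $j\notin C$. Then $Z_{CC}$ is irreducible and $Z_{CC}F_{CC}=0$. Since $Z_{ii}F_{ii}>0$ on $S$, we have $|C|\ge2$. For large $\lambda$, the columns of $F_{CC}$ are nonnegative eigenvectors of the irreducible nonnegative matrix $\lambda I-Z_{CC}$. By the Perron–Frobenius theorem they are proportional. This contradicts the hypothesis on minors of order 2. ∎

**Proof of part 1.** We may assume $\sum\alpha_s>1$ and $a_1=0$. Let $a$ be the coordinatewise maximum of the $a_s$, and put $M=M_1+wa^T$. Each column of $M$ is the corresponding column of some $M_s$, so $M$ is a Z-matrix. Since $M\ge M_1$, it is an M-matrix. We have
$$M_s=M-wc_s^T,\qquad c_s=a-a_s\ge0.$$

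Assume first that $w>0$ and $V=M^{-1}>0$. Put $\gamma=Vw>0$ and $\Gamma=\operatorname{diag}(\gamma)$. Note that $1-c_s^T\gamma=\det M_s/\det M>0$. The Sherman–Morrison formula gives
$$M_s^{-1}=V+\gamma h_s^T,\qquad h_s^T=\frac{c_s^TV}{1-c_s^T\gamma}\ge0.$$
Let $\widetilde M=M\Gamma$ and $U=\widetilde M^{-1}$. Then
$$\widetilde M\mathbf 1=w>0,\qquad h_s^T\widetilde M\ge0,\qquad \Gamma^{-1}M_s^{-1}=U+\mathbf 1h_s^T.$$
Up to a positive scaling of its rows, $F$ is therefore the matrix $(f_j(U_{ij}))$, where
$$f_j(x)=\prod_{s=1}^m\big(x+(h_s)_j\big)^{\alpha_s}.$$

We check the hypotheses of Proposition 3 for $\widetilde M$, with $\rho=\infty$. Let $H_j=((h_s)_j)_s\in[0,\infty)^m$. Logarithmic differentiation shows that $f_j',f_j''>0$ and
$$q_j(x)=Q(x\mathbf 1+H_j),\qquad r_j(x)=R(x\mathbf 1+H_j).$$
The inequalities $h_s^T\widetilde M\ge0$ say that $H_j\ge\sum_{k\ne j}p_{kj}H_k$. For each $j$ the weights $p_{kj}$ are not all zero, since $U>0$. So if all $x_k>0$, then $x=\sum_{k\ne j}p_{kj}x_k>0$ and
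$$x\mathbf 1+H_j\ge\sum_{k\ne j}p_{kj}(x_k\mathbf 1+H_k).$$
Lemma 4 now gives (R) and (Q). Hence $F$ is an inverse M-matrix.

In general, replace $M$ by $M-\varepsilon\mathbf 1\mathbf 1^T$ and $w$ by $w+\varepsilon\mathbf 1$, keeping the $c_s$. For small $\varepsilon>0$ the perturbed $M$ and $M_s$ are M-matrices, and the case just proved applies. So $F$ is a limit of inverse M-matrices. Its principal minors of orders 1 and 2 are positive, because this holds for each $M_s^{-1}$. Lemma 5 completes the proof.

**Proof of parts 2 and 3.** Let $z_1,\dots,z_m\ge0$ be vectors with $z_s-z_1\in\mathbb Rw$. The M-matrices
$$\begin{pmatrix}M_s&-z_s\\0&1\end{pmatrix}$$
satisfy the hypothesis of part 1, with the vector $(w^T,0)^T$ in place of $w$. The corresponding product is $\begin{pmatrix}F&u\\0&1\end{pmatrix}$, where $u_i=\prod_s(M_s^{-1}z_s)_i^{\alpha_s}$. Its inverse is a Z-matrix, so
$$F^{-1}u\ge0.$$

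For part 2, take $z_s=M_s\mathbf 1$. Then $u=\mathbf 1$.

For part 3, it remains to show $(F^{-1})_{\ell\ell}\le1$. Take $z_s=P_se_\ell$, so that $M_s^{-1}z_s=M_s^{-1}e_\ell-e_\ell$. With $\tau_s=(M_s^{-1})_{\ell\ell}-1\ge0$, we get $u=Fe_\ell-\delta e_\ell$, where
$$\delta=\prod_s(1+\tau_s)^{\alpha_s}-\prod_s\tau_s^{\alpha_s}\ge1.$$
Coordinate $\ell$ of $F^{-1}u\ge0$ gives $(F^{-1})_{\ell\ell}\le1/\delta\le1$. ∎

**Example 6.** The M-matrices
$$M_1=\begin{pmatrix}1&-1&-1&0\\0&1&-2&0\\0&0&3&-3\\0&0&0&1\end{pmatrix},\qquad M_2=\begin{pmatrix}1&-1&-1&0\\0&3&0&-3\\0&-2&1&0\\0&0&0&1\end{pmatrix}$$
differ in only two rows, and $M_2-M_1=(0,1,-1,0)^T(0,2,2,-3)$ has rank one. We have
$$M_1^{-1}\circ M_2^{-1}=\begin{pmatrix}1&1&1&3\\0&1&\frac23&2\\0&0&\frac13&1\\0&0&0&1\end{pmatrix}\circ\begin{pmatrix}1&1&1&3\\0&\frac13&0&1\\0&\frac23&1&2\\0&0&0&1\end{pmatrix}=\begin{pmatrix}1&1&1&9\\0&\frac13&0&2\\0&0&\frac13&2\\0&0&0&1\end{pmatrix}.$$
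The $(1,4)$ entry of the inverse of this product is $3>0$.

## 5. Proofs of Theorems C and D

For a function $v$ on $(0,\infty)$, put
$$K_v(x,y)=\frac{v(x)+v(y)}2-v\Big(\frac{x+y}2\Big).$$

**Lemma 7.** For any $b_1,b_2\in(0,\infty)^2$ there is a positive symmetric potential $U$ of order 6 with the following property. Suppose that, as $t\downarrow0$ (possibly along a sequence),
$$f_t(x)=c_t+x+tv(x)+o(t)\quad\text{for each }x>0,\tag{3}$$
where the constants $c_t$ satisfy $\liminf c_t\ge0$ and may be unbounded. If
$$\tfrac12K_v(b_1)+\tfrac12K_v(b_2)<K_v\big(\tfrac12(b_1+b_2)\big),$$
then for all small $t$ the matrix $f_t[U]$ is nonsingular and $(f_t[U]^{-1})_{56}>0$.

*Proof.* Let $B$ be the $2\times2$ matrix with rows $b_1,b_2$, and put
$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad E=\begin{pmatrix}S&B\\B^T&S\end{pmatrix},\qquad W=dI+E.$$
We have $W^{-1}=d^{-1}I-d^{-2}E+O(d^{-3})$. Fix $d$ so large that $W^{-1}$ has negative off-diagonal entries and positive row sums.

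Let $L$ be the $4\times2$ matrix with columns $\frac12(1,1,0,0)^T$ and $\frac12(0,0,1,1)^T$. For $\theta>0$, the matrices
$$U=\begin{pmatrix}W&WL\\L^TW&L^TWL+\theta^{-1}I\end{pmatrix},\qquad M=\begin{pmatrix}W^{-1}+\theta LL^T&-\theta L\\-\theta L^T&\theta I\end{pmatrix}$$
are inverse to each other. Fix $\theta$ so small that $M$ is a Z-matrix. The first four row sums of $M$ are those of $W^{-1}$, and the last two are zero. So $U$ is a positive symmetric potential. Note that $M_{56}=0$.

Put $G_t=f_t[U]-c_t\mathbf 1\mathbf 1^T$. By (3),
$$G_t^{-1}=M-tM\,v[U]\,M+o(t).$$
Since $\mathbf 1^TG_t^{-1}\mathbf 1\to\mathbf 1^TM\mathbf 1>0$ and $\liminf c_t\ge0$, the numbers $\kappa_t=c_t/(1+c_t\mathbf 1^TG_t^{-1}\mathbf 1)$ are defined and bounded for small $t$. So $f_t[U]$ is nonsingular, and
$$f_t[U]^{-1}=G_t^{-1}-\kappa_t(G_t^{-1}\mathbf 1)(\mathbf 1^TG_t^{-1}).$$
Both $(G_t^{-1}\mathbf 1)_5$ and $(\mathbf 1^TG_t^{-1})_6$ are $O(t)$. Hence
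$$(f_t[U]^{-1})_{56}=-t\,(M\,v[U]\,M)_{56}+o(t).$$

The entries $U_{16},U_{26}$ are the row means of $B$. The entries $U_{53},U_{54}$ are its column means, and $U_{56}$ is its overall mean. Therefore
$$\begin{aligned}\theta^{-2}(M\,v[U]\,M)_{56}&=\tfrac14\sum_{i,j=1}^2v(B_{ij})-\tfrac12\sum_{i=1}^2v(U_{i6})-\tfrac12\sum_{j=3}^4v(U_{5j})+v(U_{56})\\&=\tfrac12K_v(b_1)+\tfrac12K_v(b_2)-K_v\big(\tfrac12(b_1+b_2)\big)<0.\qquad∎\end{aligned}$$

**Proof of Theorem C.** We have
$$\frac{f_t(x)}{t^2\log2}=\frac1{t^2\log2}+x+t\,\frac{2^x}{\log2}+O(t^2).$$
For $v(x)=2^x$,
$$K_v(1,7)=49,\qquad K_v(5,7)=16,\qquad K_v(3,7)=36.$$
Since $(49+16)/2<36$, Lemma 7 applies to $v/\log2$ with $b_1=(1,7)$ and $b_2=(5,7)$. The function $f_t$ is the Laplace transform of a positive measure with two atoms, so the Conjecture fails. ∎

For smooth $v$, the next lemma goes back to Burbea and Rao [2].

**Lemma 8.** If $v$ is continuous on $(0,\infty)$ and $K_v$ is midpoint convex, then $v\in\Phi$.

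*Proof.* By continuity, $K_v$ is convex. If $v$ is $C^2$, then
$$v''(x)y^2=\lim_{\varepsilon\to0}2\varepsilon^{-2}K_v(x+\varepsilon y,x-\varepsilon y)\tag{4}$$
is convex in $(x,y)\in(0,\infty)\times\mathbb R$. In particular $v''$ is nonnegative and convex.

For general $v$, apply this to $v_\delta(x)=\int v(\lambda x)\phi_\delta(\lambda)\,d\lambda$, where $\phi_\delta\ge0$ is a smooth approximate identity at $\lambda=1$. Each $K_{v_\delta}$ is convex, so $v_\delta^{(4)}\ge0$. Hence $v^{(4)}\ge0$ as a distribution, and the distribution $v''$ is a convex function. Thus $v$ is $C^2$, and (4) applies to $v$ itself.

Suppose $v''(x_0)=0$ for some $x_0$. Every point $(x,y)$ is a convex combination of points of the form $(x_0,y')$ and $(x_1,0)$, where the function (4) vanishes. So $v''\equiv0$.

Otherwise $v''>0$, and
$$1/v''(x)=\sup_y\big(2y-v''(x)y^2\big)$$
is concave, being a partial supremum of a jointly concave function. ∎

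**Proof of Theorem D(a).** Clearly (i) implies (ii).

Assume (ii). Expansion (3) holds with $v(x)=\int_1^x\log g$ and $c_t=\int_0^1(g^t-1)$. Here $c_t\to0$ by dominated convergence, since $g^t\le1+g$ for $t\le1$. By Lemma 7, $K_v$ is midpoint convex. By Lemma 8, $v\in\Phi$, which is (iii).

Assume (iii). If $g$ is constant, (i) is trivial. Otherwise $g$ is increasing, so $f_t$ is finite, and $f_t'/f_t''=g/(tg')$ is concave. Theorem B gives (i). ∎

**Proof of Theorem D(b).** Necessity follows from Lemmas 7 and 8.

Conversely, let $v\in\Phi$. Then $v'$ is nondecreasing, and it is integrable near $0$ because $v$ is continuous at $0$. By (a) with $g=e^{v'}$, the functions $f_t(x)=\int_0^xe^{tv'}$ are preservers. By dominated convergence, $(f_t(x)-x)/t\to\int_0^xv'=v(x)$. ∎

**Proof of Theorem D(c).** For $x>0$ and $0<q<1$, let $U_{ij}=xq^{\max(j-i,0)}$, $1\le i,j\le4$. Then
$$U^{-1}=\frac1{x(1-q)}\begin{pmatrix}1&-q&0&0\\-1&1+q&-q&0\\0&-1&1+q&-q\\0&0&-1&1\end{pmatrix},$$
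so $U$ is a bi-potential.

Put $\delta_k=f(xq^k)-f(xq^{k+1})>0$ and $z=f[U]^{-1}e_4$. Subtracting consecutive equations of $f[U]z=e_4$ gives
$$\delta_0z_4=1,\qquad\delta_0z_3+\delta_1z_4=0,\qquad\delta_0z_2+\delta_1z_3+\delta_2z_4=0.$$
So $z_2=(\delta_1^2-\delta_0\delta_2)/\delta_0^3$, and this must be nonpositive. Replacing $x$ by $xq^k$ shows that the sequence $(\delta_k)$ is log-convex. Hence $\delta_N^2\le\delta_0\delta_{2N}$ for every $N$.

Take $q=\lambda^{1/N}$ with $0<\lambda<1$, divide by $(1-q)^2$, and let $N\to\infty$. This gives $f'(\lambda x)^2\le f'(x)f'(\lambda^2x)$. So $\log f'(e^u)$ is convex in $u$, which means that $xf''(x)/f'(x)$ is nondecreasing. ∎

## 6. Consequences and limits

The class of preservers is closed under composition and contains $ax+c$ for $a>0$ and $c\ge0$.

**New preservers.** Suppose $f(0)\ge0$ and
$$f'(x)=Ce^{ax}\prod_{s=1}^m(x+c_s)^{\beta_s},\qquad C>0,\quad a,c_s,\beta_s\ge0.$$
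Then $f''/f'=a+\sum_s\beta_s/(x+c_s)$. So either $f$ is affine, or $f'/f''$ is concave by (H) applied to $a/y_0+\sum\beta_s/y_s$. Thus $f$ is a preserver. By Rolle's theorem, this covers every nonconstant real-rooted polynomial with nonnegative coefficients.

The function $\cosh x$ is a preserver, since $\tanh$ is concave on $(0,\infty)$. With $\rho=1$, Theorem B also applies to $-\log(1-x)$ and to $(1-x)^{-\beta}$ for $\beta>0$.

**An exact threshold.** *For $\beta>0$, the function $f(x)=x+x^\beta$ is a preserver if and only if $1\le\beta\le2$.*

The case $\beta=1$ is trivial. For $1<\beta\le2$, the ratio $f'/f''=(x^{2-\beta}+\beta x)/(\beta(\beta-1))$ is concave. Conversely, suppose $f$ is a preserver and $\beta\ne1$. Then $f(\lambda x)/\lambda=x+\lambda^{\beta-1}x^\beta$ is a preserver for every $\lambda>0$. Theorem D(b) forces $x^\beta\in\Phi$, that is, $1<\beta\le2$.

In particular $x+x^3$ is not a preserver, so preservers are not closed under addition. Likewise $\sinh x$ is not a preserver, since $\sinh(\lambda x)/\lambda=x+\lambda^2x^3/6+o(\lambda^2)$.

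**Theorem B does not follow from the earlier examples by composition and limits.** The functions $ax+c$, $x^\alpha$ ($\alpha\ge1$), $e^{ax}$, $e^x-1$ and $x+x^2$ all have operator monotone inverses. This property passes to compositions and to continuous, strictly increasing pointwise limits. By Loewner's theorem, an operator monotone function on an open interval is real-analytic. Now let
$$f(x)=x^2\quad(0\le x\le1),\qquad f(x)=2e^{x-1}-1\quad(x\ge1).$$
Its inverse is not analytic. But $f$ is $C^2$ with $f'/f''=\min(x,1)$, so it is a preserver.

**Why Theorem B concerns bi-potentials.** The following simple observation is not claimed as new. For $x,y>0$ and $0<p\le1$, the matrix
$$\begin{pmatrix}1&px&py\\0&x&y\\0&0&y\end{pmatrix}$$
is a potential. If $f$ maps it to an inverse M-matrix, then $f(px)f(y)\le f(py)f(x)$. Exchanging $x$ and $y$ shows that $f(px)/f(x)$ does not depend on $x$. So a continuous function preserving all potentials is a multiple of a power. This is why Theorem A, which treats all inverse M-matrices, varies the matrices instead of the function.

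**What remains open.** We do not characterize individual preservers. For $C^2$ functions with $f',f''>0$, put $r=f'/f''$. We have shown that concavity of $r$ is sufficient, and that $r(x)/x$ must be nonincreasing. Concavity is not necessary for a single function: $\exp(e^x)$ is a preserver by composition, and its ratio $r=1/(1+e^x)$ is not concave.
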